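\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{A Short Proof of the Polar Coding Theorems\\ for Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the polar coding theorem of Goela, Abbe, and Gastpar for $m$-user \emph{deterministic} broadcast channels, and for their two theorems on \emph{noisy} broadcast channels (superposition coding and Marton coding). The codes have complexity $\cO(n\log n)$ and error probability $\cO(2^{-n^{\beta}})$ for any $0<\beta<\frac12$. The difficult ingredient, fast polarization, is proved rather than quoted. The proof follows one number, the minimum of the bias and the Bhattacharyya parameter. Because this number never exceeds $1/\sqrt2$, an explicit potential contracts at every polarization step. Markov's inequality then gives fast polarization of the nearly uniform bits and of the nearly deterministic bits together. No martingale convergence theorem, law of large numbers, or bootstrapping stage is needed. The argument also shows that the rates approach their limits polynomially fast.
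\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{over} asked in 1972 how fast one transmitter can send independent messages to several receivers that listen to the same signal~\cite{cover}. The classical schemes for a discrete memoryless broadcast channel (DM-BC) are binning, superposition, and Marton's strategy~\cite{marton79}. Goela, Abbe, and Gastpar~\cite{gag} implemented all three with Ar\i kan's polar transform~\cite{arikan09}. Their analysis is short only if one takes for granted that the transform polarizes at the rate $2^{-n^{\beta}}$, both toward uniform bits and toward deterministic bits. The present paper simplifies the whole argument, including this fact.

\subsection{Overview of Contributions}

Theorems~\ref{thm:det}, \ref{thm:sup} and~\ref{thm:marton} below are the three theorems of~\cite{gag}, with the same hypotheses and with a polynomial bound on the loss in rate added. The proofs use only elementary probability and basic properties of entropy.
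\begin{itemize}
\item \emph{One parameter.} Let $K$ be the bias and $Z$ the Bhattacharyya parameter of a bit with side information, and let $M=\min\{K,Z\}$. One polarization step replaces $M$ by two values which are at most $M^2$ and $2M-M^2$. These maps have the fixed points $0$ and $1$, but $M\le 1/\sqrt2$ always. Hence $\sqrt M$ shrinks on average by a fixed factor at every step, which already proves polarization.
\item \emph{One inequality.} For suitable constants $C$ and $\alpha$, the potential $C\sqrt M+(\log\frac1M)^{-\alpha}$ also contracts (Lemma~\ref{lem:potential}). This gives the rate $2^{-n^{\beta}}$ at both extremes (Proposition~\ref{prop:polar}).
\item \emph{One encoder.} All three codes use the same successive encoder, which is analyzed by a coupling (Lemma~\ref{lem:coupling}). Its randomness can be fixed without affecting the complexity.
\end{itemize}
The first two items are, to our knowledge, new. The third adapts known ideas.

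\subsection{Relation to Prior Work}

\subsubsection{Proofs of Polarization}
Polarization is due to Ar\i kan~\cite{arikan09,arikan10} and its rate to Ar\i kan and Telatar~\cite{at}. The rate for nearly uniform bits is due to Korada and Urbanke~\cite{ku}. The shortest complete route known to us has three stages. One proves almost sure convergence by the martingale convergence theorem, identifies the limit, and then obtains the rate from the strong law of large numbers, in the simplified form given by Tal~\cite{tal}. The last stage is applied to $K$ for the uniform bits and to $Z$ for the deterministic bits, as in Shuval and Tal~\cite{st}. Lemma~\ref{lem:potential} replaces all three stages, for both kinds of bits. Alsan and Telatar~\cite{alsantelatar} avoid martingale convergence by another elementary argument, after which the rate still needs a separate proof.

\subsubsection{Potential Functions}
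Square-root potentials come from work on the gap to capacity~\cite{gx,hau,mhu,bgnrs}. There the process can approach either end of $[0,1]$. One therefore needs a lower bound on the Bhattacharyya parameter after a step, or a lower bound on the variance of the entropy, and the stretched-exponential decay is obtained in a second stage. Passing to the minimum makes such lower bounds unnecessary. These papers already show that a polynomial gap is compatible with stretched-exponential error, and no attempt is made here to match their exponents.

\subsubsection{Bias and Bhattacharyya Parameter}
The one-step bounds of Lemma~\ref{lem:step} are known: see~\cite{arikan09,arikan10} for $Z$ and~\cite{alsan,st,wang} for $K$. The closest earlier treatment is that of Wang~\cite{wang}, who presents the two recursions as mirror images and runs a multi-stage analysis for each. The bounds are reproved in the Appendix.

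\subsubsection{Polar Codes for Multi-User Settings}
The code designs are those of~\cite{gag}. They rest on the randomized rounding of~\cite{ku}, as does the scheme of Honda and Yamamoto~\cite{hy}. The analysis in~\cite{gag} uses the chain rule for divergence and Pinsker's inequality. Lemma~\ref{lem:coupling} is instead a coupling form of the total variation bound of~\cite{ku,hy}. Couplings were used for polar codes by Chou and Bloch~\cite{cb}, and shared uniform thresholds by Sriramu et al.~\cite{sriramu}. Mondelli et al.~\cite{mhsu} remove the degradation hypotheses of Theorems~\ref{thm:sup} and~\ref{thm:marton} by chaining several blocks. That extension is not pursued here.

\subsection{Notation}
Write $[n]=\{1,\ldots,n\}$ and $u^{1:j}=(u(1),\ldots,u(j))$, and abbreviate $u^{1:n}$ to $u^n$. Logarithms are binary and $h_b$ is the binary entropy function. All alphabets are finite or countable.

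\section{Model}

\begin{definition}[Channel and Code]
A DM-BC is a conditional distribution $P_{Y_1\cdots Y_m|X}$, applied independently to each transmitted letter. A code of length $n$ and rates $(R_1,\ldots,R_m)$ maps independent uniform messages $W_i$ of $nR_i$ bits to a word $x^n$. Receiver $i$ estimates $W_i$ from $Y_i^n$. The average error probability $P_e^{(n)}$ is the probability that at least one estimate is wrong.
\end{definition}

\begin{definition}[Attained Rates]\label{def:attain}
A sequence of codes with lengths $n\to\infty$ \emph{attains} $(R_1^*,\ldots,R_m^*)$ \emph{with exponent} $\beta$ if
\begin{itemize}
\item $R_i\ge R_i^*-\cO(n^{-\epsilon})$ for all $i$ and some $\epsilon>0$;
\item $P_e^{(n)}=\cO(2^{-n^{\beta}})$;
\item the encoder and decoders are deterministic and have complexity $\cO(n\log n)$.
\end{itemize}
\end{definition}

Any smaller rates are then achieved with the same guarantees, by fixing the surplus message bits at their best values. As in~\cite{arikan09,gag}, complexity counts operations on real numbers, the channel is fixed, and the code is designed offline.

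\section{Deterministic Broadcast Channels}

\subsection{Capacity Region}
A DM-BC is \emph{deterministic} if $Y_i=f_i(X)$ for fixed functions $f_i$. By the theorem of Marton and Pinsker~\cite{marton77,pinsker}, its capacity region is the closed convex hull of the polyhedra
\[
\sum_{i\in\mathcal S}R_i\le H\bigl(\{Y_i\}_{i\in\mathcal S}\bigr)\quad\text{for all }\mathcal S\subseteq[m],
\]
one for each input distribution. This result is not used below, but it shows that the following rates are the maximal vertices of these polyhedra.

\subsection{Main Result}

\begin{theorem}[Polar Code for Deterministic DM-BC]\label{thm:det}
Let an $m$-user deterministic DM-BC have an arbitrary discrete input alphabet and binary outputs. For every input distribution $P_X$, every permutation $\pi$ of $[m]$, and every $0<\beta<\frac12$, polar codes attain the rates
\[
R^*_{\pi(i)}=H\bigl(Y_{\pi(i)}\bigm|Y_{\pi(1)},\ldots,Y_{\pi(i-1)}\bigr),\qquad i\in[m],
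\]
with exponent $\beta$. In particular, all rates $0\le R_{\pi(i)}<R^*_{\pi(i)}$ are achieved with error probability $\cO(2^{-n^{\beta}})$ and complexity $\cO(n\log n)$.
\end{theorem}

\section{Polarization Method}

Fix $\gamma$ with $\beta<\gamma<\frac12$ and put $\delta_n=2^{-n^{\gamma}}$. Then $n\delta_n=\cO(2^{-n^{\beta}})$.

\subsection{Polar Transform}\label{sec:transform}

A \emph{source} is a pair $\Lambda=(T;S)$ of a random bit $T$ and discrete side information $S$. If $(T';S')$ is an independent copy, the two \emph{children} of $\Lambda$ are
\[
\Lambda^-=(T\oplus T';\,S,S'),\qquad \Lambda^+=(T';\,S,S',T\oplus T').
\]
For $n=2^{\ell}$, Ar\i kan's invertible matrix $\G_n$ is defined by $\G_1=1$ and
\begin{equation}\label{eq:G}
t^n\G_n=\bigl(t^-\G_{n/2},\;t^+\G_{n/2}\bigr),\qquad t^-(j)=t(2j-1)\oplus t(2j),\quad t^+(j)=t(2j).
\end{equation}
Take $n$ independent copies $(T^n;S^n)$ of $\Lambda$, let $U^n=T^n\G_n$, and set
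\[
\Lambda_j=\bigl(U(j);\,U^{1:j-1},S^n\bigr),\qquad j\in[n].
\]
By~\eqref{eq:G}, the first $n/2$ of these sources are the ones obtained from $\Lambda^-$ at length $n/2$. Since $U^{1:n/2}$ and $T^-$ determine each other, the last $n/2$ are the ones obtained from $\Lambda^+$. Thus, up to a relabeling of side information, $\Lambda_1,\ldots,\Lambda_n$ are the descendants of $\Lambda$ after $\ell$ steps.

The same recursion computes the posteriors $\PP\{U(j)=0\mid u^{1:j-1},s^n\}$ one after another, while the bits $u(j)$ are being chosen, in $\cO(n\log n)$ operations altogether (Appendix~\ref{app:sc}).

\subsection{Bias and Bhattacharyya Parameter}

\begin{definition}
For a source $\Lambda=(T;S)$ let $D=\PP\{T=0\mid S\}-\PP\{T=1\mid S\}$. The \emph{bias}, the \emph{Bhattacharyya parameter}, and their minimum are
\[
K(\Lambda)=\E|D|,\qquad Z(\Lambda)=\E\sqrt{1-D^2},\qquad M(\Lambda)=\min\{K(\Lambda),Z(\Lambda)\}.
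\]
\end{definition}

A small $K$ means that $T$ is nearly uniform given $S$. A small $Z$ means that $T$ is nearly determined by $S$.

\begin{lemma}[One Step]\label{lem:step}
For every source, with $K=K(\Lambda)$ and $Z=Z(\Lambda)$, one has $1\le K+Z\le\sqrt2$ and
\[
K(\Lambda^-)=K^2,\quad K(\Lambda^+)\le 2K-K^2,\qquad Z(\Lambda^+)=Z^2,\quad Z(\Lambda^-)\le 2Z-Z^2 .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:step}.
\end{IEEEproof}

\subsection{Rate of Polarization}

Let $c=1/\sqrt2$. By Lemma~\ref{lem:step}, every source has $M\le c$.

\begin{lemma}[Contraction]\label{lem:potential}
There are constants $\alpha>0$, $C>0$ and $0<\lambda<2^{-\alpha\gamma}$, depending only on $\gamma$, such that the function
\[
\Phi(x)=C\sqrt x+\bigl(\log\tfrac1x\bigr)^{-\alpha},\qquad \Phi(0)=0,
\]
satisfies $\frac12\Phi(M(\Lambda^-))+\frac12\Phi(M(\Lambda^+))\le\lambda\,\Phi(M(\Lambda))$ for every source $\Lambda$.
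\end{lemma}
\begin{IEEEproof}
Write $x=M(\Lambda)$, and apply Lemma~\ref{lem:step} to whichever of $K$ and $Z$ equals $x$. It shows that the two values of $M$ at the children can be named $x_1,x_2$ so that
\[
x_1\le x^2,\qquad x_2\le x(2-x).
\]
The function $\sqrt x+\sqrt{2-x}$ increases on $[0,1]$, and $x\le c$. Hence
\begin{equation}\label{eq:sqrt}
\frac{\sqrt{x_1}+\sqrt{x_2}}2\le\rho\sqrt x,\qquad \rho=\frac{\sqrt c+\sqrt{2-c}}2<1 .
\end{equation}

As $\alpha\to0$, we have $\frac12(1+2^{-\alpha})=1-\frac12\alpha\ln2+\cO(\alpha^2)$ and $2^{-\alpha\gamma}=1-\gamma\alpha\ln2+\cO(\alpha^2)$. Since $\gamma<\frac12$ and $\rho<1$, we can fix $\alpha>0$ and $\lambda$ with
\[
\max\bigl\{\rho,\tfrac12(1+2^{-\alpha})\bigr\}<\lambda<2^{-\alpha\gamma}.
\]
The function $g(y)=(\log\frac1y)^{-\alpha}$, with $g(0)=0$, increases on $[0,1)$. It satisfies $g(y^2)=2^{-\alpha}g(y)$, and $g(2y)/g(y)\to1$ as $y\to0$. So there is $\eta\in(0,\frac14)$ such that $\frac12(g(x_1)+g(x_2))\le\lambda g(x)$ whenever $x\le\eta$. If $x>\eta$, the same average is at most $g(c)\le g(c)\sqrt{x/\eta}$. In both cases
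\begin{equation}\label{eq:g}
\frac{g(x_1)+g(x_2)}2\le\lambda g(x)+\frac{g(c)}{\sqrt\eta}\sqrt x .
\end{equation}
Choose $C$ with $C(\lambda-\rho)=g(c)/\sqrt\eta$, and add $C$ times~\eqref{eq:sqrt} to~\eqref{eq:g}.
\end{IEEEproof}

\begin{remark}
With $K$ or $Z$ alone in place of $M$, the factor $\frac12(\sqrt x+\sqrt{2-x})$ comes arbitrarily close to $1$, and~\eqref{eq:sqrt} is lost. The minimum switches to the other parameter before this can happen.
\end{remark}

\begin{proposition}[Rate of Polarization]\label{prop:polar}
For a source $\Lambda=(T;S)$ and $n=2^{\ell}\ge2$, define the disjoint sets
\[
\cH_{T|S}=\{j\in[n]:K(\Lambda_j)\le\delta_n\},\qquad \cL_{T|S}=\{j\in[n]:K(\Lambda_j)\ge1-\delta_n\}.
\]
There is $\epsilon\in(0,1)$ such that
\[
|\cH_{T|S}|=nH(T|S)+\cO(n^{1-\epsilon}),\qquad |\cL_{T|S}|=n-nH(T|S)+\cO(n^{1-\epsilon}).
\]
Both $\epsilon$ and the implied constants depend only on $\gamma$.
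\end{proposition}
\begin{IEEEproof}
Applying Lemma~\ref{lem:potential} $\ell$ times gives $\sum_j\Phi(M(\Lambda_j))\le n\lambda^{\ell}\Phi(c)$. An index with $M(\Lambda_j)>\delta_n$ contributes at least $n^{-\alpha\gamma}$ to this sum. The number of such indices is therefore at most
\[
\Phi(c)\,n\,(2^{\alpha\gamma}\lambda)^{\ell}\le\Phi(c)\,n^{1-\epsilon},
\]
for any $\epsilon\in(0,1)$ with $2^{\alpha\gamma}\lambda\le2^{-\epsilon}$. Every other index lies in $\cH_{T|S}\cup\cL_{T|S}$, because $K\ge1-Z$.

It remains to find the size of one of the two sets. The conditional entropy of a source is $H=\E\,h_b\bigl(\frac{1-|D|}2\bigr)$, so concavity of $h_b$ gives $1-K\le H\le h_b\bigl(\frac{1-K}2\bigr)$. Thus $H(\Lambda_j)\ge1-\delta_n$ on $\cH_{T|S}$, and $H(\Lambda_j)\le h_b(\delta_n/2)$ on $\cL_{T|S}$. Both $n\delta_n$ and $nh_b(\delta_n/2)$ are bounded, so the chain rule yields
\[
nH(T|S)=\sum_jH(\Lambda_j)=|\cH_{T|S}|+\cO(n^{1-\epsilon}).
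\]
\end{IEEEproof}

When $S$ is constant it is omitted from the notation.

\section{Proof of Theorem~\ref{thm:det}}

\subsection{Broadcast Encoding Based on Polarization}\label{sec:enc}

The encoder is described for arbitrary jointly distributed bits $T_1,\ldots,T_m$, so that it can be used again for noisy channels. \emph{Layer} $i$ is the source $(T_i;T_1,\ldots,T_{i-1})$. Choose sets $\cA_i\subseteq\cH_{T_i|T_1\cdots T_{i-1}}$. The \emph{seed} consists of independent numbers $\omega_i(j)$, uniform on $[0,1]$, one for each $i\in[m]$ and $j\notin\cA_i$.

For $i=1,\ldots,m$ in turn, the encoder forms $u_i^n$ from left to right by the rule
\begin{equation}\label{eq:enc}
u_i(j)=\begin{cases}\text{the next input bit of layer }i,& j\in\cA_i,\\ \ind{\omega_i(j)\ge p_i(j)},& j\notin\cA_i,\end{cases}
\end{equation}
and then sets $t_i^n=u_i^n\G_n^{-1}$. Here
\[
p_i(j)=\PP\bigl\{U_i(j)=0\bigm|U_i^{1:j-1}=u_i^{1:j-1},\ T_k^n=t_k^n\text{ for }k<i\bigr\}
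\]
is computed under the i.i.d.\ law, with $U_i^n=T_i^n\G_n$. For fixed $m$ this takes $\cO(n\log n)$ operations.

\subsection{Total Variation Bound}

\begin{lemma}[Coupling]\label{lem:coupling}
Let the input bits be uniform and independent of each other and of the seed. Pass the array $\mathbf t=(t_1^n,\ldots,t_m^n)$ through any channel to obtain $\mathbf y$. Let $(\mathbf T,\mathbf Y)$ be obtained in the same way from $n$ independent copies of $(T_1,\ldots,T_m)$. Then for every set $\mathcal E$,
\[
\PP\{(\mathbf t,\mathbf y)\in\mathcal E\}\le\PP\{(\mathbf T,\mathbf Y)\in\mathcal E\}+\tfrac12mn\delta_n .
\]
\end{lemma}
\begin{IEEEproof}
Draw independent uniform numbers $\omega_i(j)$ at all $mn$ positions, and realize the input bit at $j\in\cA_i$ as $\ind{\omega_i(j)\ge\frac12}$. With the same numbers, run an \emph{ideal} encoder which applies the second line of~\eqref{eq:enc} at every position. It draws each bit from its conditional law given the preceding bits, so its output has the law of $\mathbf T$.

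The first disagreement between the two encoders can occur only at a position $j\in\cA_i$, and only if $\omega_i(j)$ lies between $\frac12$ and the ideal encoder's $p_i(j)$. Since $\omega_i(j)$ is independent of $p_i(j)$, it lies there with probability $\E|p_i(j)-\frac12|$. This is half the bias of the $j$-th descendant of layer $i$, and so is at most $\delta_n/2$. Sum over the positions. When the two arrays agree, give them the same channel output.
\end{IEEEproof}

\subsection{Analysis of the Average Probability of Error}

Relabel the receivers so that $\pi$ is the identity. Take $T_i=Y_i$ and $\cA_i=\cH_{Y_i|Y_1\cdots Y_{i-1}}$, and use $W_i$ as the input of layer $i$. By Proposition~\ref{prop:polar}, the rates are $R_i^*+\cO(n^{-\epsilon})$.

Call a pattern in $\{0,1\}^m$ \emph{valid} if it has positive probability under $P_{Y_1\cdots Y_m}$. For each valid pattern, store an input letter that produces it. At time $j$, send the letter stored for the column $(t_1(j),\ldots,t_m(j))$, or any fixed letter if that column is invalid. Receiver $i$ computes $y_i^n\G_n$ and reads the positions in $\cA_i$.

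If all columns are valid, then $y_i^n=t_i^n$ for every $i$ and all messages are recovered. Under the i.i.d.\ law, an invalid column has probability zero. By Lemma~\ref{lem:coupling}, the error probability averaged over the seed is at most $\frac12mn\delta_n=\cO(2^{-n^{\beta}})$. Fix a seed that does at least as well as the average. It is a list of at most $mn$ numbers, so the resulting deterministic encoder still has complexity $\cO(n\log n)$. This proves Theorem~\ref{thm:det}.\hfill$\blacksquare$

\section{Noisy Broadcast Channels: Superposition Coding}

\subsection{Degraded Channels}
Write $P_{S|T}\succ P_{\tilde S|T}$ if there is a channel $Q$ with $P_{\tilde S|T}(\tilde s|t)=\sum_sP_{S|T}(s|t)Q(\tilde s|s)$ for all $\tilde s$ and $t$.

\subsection{Main Result}

\begin{theorem}[Polarization-Based Superposition Code]\label{thm:sup}
Let a two-user DM-BC have binary input and arbitrary output alphabets. Let $V$ be a binary random variable such that $V-X-(Y_1,Y_2)$ is a Markov chain and $P_{Y_1|V}\succ P_{Y_2|V}$. For every $0<\beta<\frac12$, polar codes attain
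\[
R_1^*=I(X;Y_1|V),\qquad R_2^*=I(V;Y_2)
\]
with exponent $\beta$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:sup}}

\subsection{Broadcast Decoding Based on Polarization}\label{sec:dec}

For any source, the maximum a posteriori (MAP) guess of the bit from the side information is wrong with probability $\frac12(1-K)$. No other guess, even a randomized one, does better. This has two consequences.

\begin{lemma}[Alignment]\label{lem:align}
If $P_{S|T}\succ P_{\tilde S|T}$, then $\cL_{T|\tilde S}\subseteq\cL_{T|S}$.
\end{lemma}
\begin{IEEEproof}
An observer of $S^n$ can pass it through $Q$ and then apply the MAP guess designed for $\tilde S^n$. So the optimal error probability for $U(j)$ given $(U^{1:j-1},S^n)$ is at most the one given $(U^{1:j-1},\tilde S^n)$.
\end{IEEEproof}

Next, consider a receiver that knows $s^n$ and decodes $u^n=t^n\G_n$ from left to right. On a subset of $\cL_{T|S}$ it makes the MAP guess for $\Lambda_j$, treating its earlier decisions as correct. Elsewhere it uses a rule that returns $u(j)$ whenever those decisions are correct. Call this a \emph{pass}.

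\begin{lemma}[Decoding]\label{lem:pass}
A pass can fail only if $(t^n,s^n)$ lies in a fixed set whose probability under the i.i.d.\ law is at most $\frac12n\delta_n$.
\end{lemma}
\begin{IEEEproof}
At the first mistake, a MAP guess based on the true $u^{1:j-1}$ and $s^n$ is wrong for some $j\in\cL_{T|S}$. For each such $j$, this has probability at most $\delta_n/2$.
\end{IEEEproof}

\subsection{Average Error Probability}

Use the encoder of Section~\ref{sec:enc} with $(T_1,T_2)=(V,X)$, and transmit $t_2^n$. Place $W_2$ and $W_1$, respectively, on
\[
\cA_1=\cH_V\cap\cL_{V|Y_2},\qquad \cA_2=\cH_{X|V}\cap\cL_{X|VY_1}.
\]
Since $|\cH\cap\cL|\ge|\cH|+|\cL|-n$, Proposition~\ref{prop:polar} gives
\[
|\cA_1|\ge nI(V;Y_2)-\cO(n^{1-\epsilon}),\qquad |\cA_2|\ge nI(X;Y_1|V)-\cO(n^{1-\epsilon}).
\]

The receivers know the seed. Each decodes layer~1 by a pass on its own observations, guessing on $\cA_1$ and repeating the encoder's rule~\eqref{eq:enc} elsewhere. Receiver~1 may do so because $\cA_1\subseteq\cL_{V|Y_2}\subseteq\cL_{V|Y_1}$ by Lemma~\ref{lem:align}. Having found $t_1^n$, receiver~1 decodes layer~2 in the same manner, with side information $(t_1^n,y_1^n)$.

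There are three passes and two layers. By Lemmas~\ref{lem:coupling} and~\ref{lem:pass}, the error probability averaged over the seed is at most $\frac32n\delta_n+n\delta_n$. Each pass needs two posterior recursions, one with and one without the channel output, and so costs $\cO(n\log n)$. Fixing the seed proves Theorem~\ref{thm:sup}.\hfill$\blacksquare$

\section{Noisy Broadcast Channels: Marton's Coding Scheme}

Marton's scheme~\cite{marton79} uses two correlated auxiliaries. Each receiver decodes only its own.

\begin{theorem}[Polarization-Based Marton Code]\label{thm:marton}
Let a two-user DM-BC have arbitrary input and output alphabets. Let $V_1,V_2$ be binary random variables, let the input be $X=\phi(V_1,V_2)$ for a function $\phi$, and suppose that $P_{Y_2|V_2}\succ P_{V_1|V_2}$. For every $0<\beta<\frac12$, polar codes attain
\[
R_1^*=I(V_1;Y_1),\qquad R_2^*=I(V_2;Y_2)-I(V_1;V_2)
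\]
with exponent $\beta$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:marton}}

\subsection{Encoding and Decoding}

Take $(T_1,T_2)=(V_1,V_2)$ and transmit $x(j)=\phi(t_1(j),t_2(j))$. Place $W_1$ on $\cA_1=\cH_{V_1}\cap\cL_{V_1|Y_1}$. As before, its rate is at least $R_1^*-\cO(n^{-\epsilon})$, and receiver~1 decodes it by one pass.

For the second layer, write $\cH=\cH_{V_2|V_1}$ and $\cL=\cL_{V_2|Y_2}$, and take $\cA_2=\cH$. Place $W_2$ on $\cH\cap\cL$. Fill $\cH\setminus\cL$ with independent uniform bits, which are added to the seed. By Proposition~\ref{prop:polar},
\[
|\cH\cap\cL|\ge n\bigl(H(V_2|V_1)-H(V_2|Y_2)\bigr)-\cO(n^{1-\epsilon})=nR_2^*-\cO(n^{1-\epsilon}).
\]
Receiver~2 guesses on $\cL$ and reads the seed on $\cH\setminus\cL$. Suppose for now that it is given the bits of $u_2^n$ on the remaining set $\Delta=[n]\setminus(\cH\cup\cL)$. There are two passes and two layers, so Lemmas~\ref{lem:coupling} and~\ref{lem:pass} bound the average error probability by $2n\delta_n$.

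\subsection{Partially-Polarized Indices}

Lemma~\ref{lem:align} gives $\cL_{V_2|V_1}\subseteq\cL$. Hence $\Delta$ is disjoint from $\cH_{V_2|V_1}\cup\cL_{V_2|V_1}$, and $|\Delta|=\cO(n^{1-\epsilon})$. As in~\cite{gag}, the bits on $\Delta$ are sent in a second phase.

The degradation hypothesis implies $R_2^*\ge0$. If $R_2^*=0$, fill all of $\cH$ from the seed; receiver~2 then has nothing to decode. Otherwise $I(V_2;Y_2)>0$, so two input letters $x_0,x_1$ give different laws to $Y_2$. Sending $x_T$ for a uniform bit $T$ yields a channel with $I(T;Y_2)>0$. For this channel, use the one-layer code on $\cH_T\cap\cL_{T|Y_2}$, with fresh thresholds added to the seed. At length $k$ it carries at least $kI(T;Y_2)-\cO(k^{1-\epsilon})$ uniform bits, with average error probability at most $k\delta_k$ by Lemmas~\ref{lem:coupling} and~\ref{lem:pass}.

Decrease $\epsilon$, if necessary, so that $(1-\frac{\epsilon}{2})\gamma>\beta$. Let $k$ be the least power of two with $k\ge n^{1-\epsilon/2}$. For large $n$, the second block has room for the bits on $\Delta$. Pad these bits with zeros and add modulo two an independent uniform mask, also part of the seed. The input of the second block is then uniform and independent of its thresholds, so the bound $k\delta_k$ applies. Receiver~2 decodes this block first and removes the mask.

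The total length is $N=n+k\le2n$, and the rates drop by $\cO(N^{-\epsilon/2})$. The average error probability is at most $2n\delta_n+k\delta_k=\cO(2^{-N^{\beta}})$, and the complexity is $\cO(N\log N)$. Fixing the seed proves Theorem~\ref{thm:marton}.\hfill$\blacksquare$

\section{Conclusion}

The three broadcast coding theorems of~\cite{gag} follow from one contraction inequality and one coupling. The contraction holds because the bias and the Bhattacharyya parameter obey the same recursion, with the two children exchanged, and cannot both be close to $1$. Proposition~\ref{prop:polar} does not refer to broadcasting, so it can be used wherever fast polarization of a binary memoryless source is needed.

\appendices

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

Put $\zeta=\sqrt{1-D^2}$. Since $D^2+\zeta^2=1$, we have $1\le|D|+\zeta\le\sqrt2$. Taking expectations gives the first claim.

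Let $p=\frac12(1+D)$ and $q=\frac12(1-D)$, so that $\zeta=2\sqrt{pq}$. Primes refer to the independent copy. Given $(S,S')$, the pair $(T\oplus T',T')$ equals $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ with probabilities
\begin{equation}\label{eq:four}
pp',\qquad qq',\qquad qp',\qquad pq'.
\end{equation}
Therefore
\begin{align*}
K(\Lambda^-)&=\E\,|pp'+qq'-qp'-pq'|=\E\,|DD'|=K^2,\\
Z(\Lambda^+)&=\E\bigl[2\sqrt{pp'qq'}+2\sqrt{qp'pq'}\bigr]=\E[\zeta\zeta']=Z^2,\\
K(\Lambda^+)&=\E\bigl[|pp'-qq'|+|qp'-pq'|\bigr]=\tfrac12\E\bigl[|D+D'|+|D-D'|\bigr]=\E\max\{|D|,|D'|\},\\
Z(\Lambda^-)&=\E\sqrt{1-(DD')^2}=\E\sqrt{\zeta^2+\zeta'^2-\zeta^2\zeta'^2}.
\end{align*}
For $a,b\in[0,1]$, both $\max\{a,b\}$ and $\sqrt{a^2+b^2-a^2b^2}$ are at most $a+b-ab$. The second bound follows from
\[
(a+b-ab)^2-(a^2+b^2-a^2b^2)=2ab(1-a)(1-b)\ge0 .
\]
Taking expectations and using independence gives $K(\Lambda^+)\le2K-K^2$ and $Z(\Lambda^-)\le2Z-Z^2$.\hfill$\blacksquare$

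\section{Computing the Posteriors}\label{app:sc}

This is Ar\i kan's successive cancellation recursion~\cite{arikan09,arikan10}. Start from the $n$ numbers $\PP\{T=0\mid S=s(j)\}$, grouped in consecutive pairs $(p,p')$, and let $q=1-p$ and $q'=1-p'$. By~\eqref{eq:four}, the posteriors for $\Lambda^-$ are $pp'+qq'$. A recursive call on these $n/2$ numbers handles the first half of $u^n$ and returns $t^-$.

The posteriors for $\Lambda^+$ are then $pp'/(pp'+qq')$ where the bit of $t^-$ is $0$, and $qp'/(qp'+pq')$ where it is $1$. A second call handles the other half and returns $t^+$, and~\eqref{eq:G} gives $t^n$. At length one, the posterior is output and the chosen bit is returned.

Each call does a linear amount of work besides its two half-length calls, so the total is $\cO(n\log n)$. Any undefined quotient is set to $\frac12$. This happens only when the conditioning event has probability zero under the i.i.d.\ law.

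\begin{thebibliography}{99}

\bibitem{cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, 1972.

\bibitem{marton79} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

\bibitem{gag} N. Goela, E. Abbe, and M. Gastpar, ``Polar codes for broadcast channels,'' arXiv:1301.6150, 2013.

\bibitem{arikan09} E. Ar\i kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{arikan10} E. Ar\i kan, ``Source polarization,'' in \emph{Proc. IEEE ISIT}, 2010.

\bibitem{at} E. Ar\i kan and E. Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE ISIT}, 2009.

\bibitem{ku} S. B. Korada and R. Urbanke, ``Polar codes are optimal for lossy source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

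\bibitem{tal} I. Tal, ``A simple proof of fast polarization,'' arXiv:1704.07179, 2017.

\bibitem{st} B. Shuval and I. Tal, ``Fast polarization for processes with memory,'' arXiv:1710.02849, 2017.

\bibitem{alsantelatar} M. Alsan and E. Telatar, ``A simple proof of polarization and polarization for non-stationary memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{gx} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' arXiv:1304.4321, 2013.

\bibitem{hau} S. H. Hassani, K. Alishahi, and R. Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{mhu} M. Mondelli, S. H. Hassani, and R. Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' arXiv:1501.02444, 2015.

\bibitem{bgnrs} J. B\l asiok, V. Guruswami, P. Nakkiran, A. Rudra, and M. Sudan, ``General strong polarization,'' arXiv:1802.02718, 2018.

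\bibitem{alsan} M. Alsan, ``Re-proving channel polarization theorems: An extremality and robustness analysis,'' Ph.D. thesis, EPFL, arXiv:1412.4261, 2014.

\bibitem{wang} H.-P. Wang, ``Complexity and second moment of the mathematical theory of communication,'' Ph.D. thesis, Univ. of Illinois, arXiv:2107.06420, 2021.

\bibitem{hy} J. Honda and H. Yamamoto, ``Polar coding without alphabet extension for asymmetric models,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{cb} R. A. Chou and M. R. Bloch, ``Using deterministic decisions for low-entropy bits in the encoding and decoding of polar codes,'' in \emph{Proc. Allerton Conf.}, 2015.

\bibitem{sriramu} S. M. Sriramu, R. Barsz, E. Polito, and A. B. Wagner, ``Fast channel simulation via error-correcting codes,'' in \emph{Proc. NeurIPS}, 2024.

\bibitem{mhsu} M. Mondelli, S. H. Hassani, I. Sason, and R. Urbanke, ``Achieving Marton's region for broadcast channels using polar codes,'' arXiv:1401.6060, 2014.

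\bibitem{marton77} K. Marton, ``The capacity region of deterministic broadcast channels,'' in \emph{Trans. Int. Symp. Inf. Theory}, 1977.

\bibitem{pinsker} M. S. Pinsker, ``Capacity of noiseless broadcast channels,'' \emph{Probl. Inf. Transm.}, vol.~14, 1978.

\end{thebibliography}

\end{document}
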